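\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\TT}{\mathit{TT}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Exponentially Tighter Directed Ramsey Bounds\\ for Almost All Subtournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\TT_k$ be the transitive tournament on $k$ vertices, and let $R(k)$ be the least order that forces a tournament to contain it. Since the work of Stearns and of Erd\H{o}s and Moser, the growth rate of $R(k)$ has been known only to lie between $\sqrt2$ and $2$. We close most of this gap for typical subtournaments of an arbitrary tournament: in every tournament on at least $2^{k+4}$ vertices, almost all sets of $(3/2+o(1))^k$ vertices contain $\TT_k$. The base cannot be lowered below $\sqrt2$. It follows that every exchangeable random tournament on $n$ vertices has, with high probability, a transitive subtournament of order at least $1.709\log_2 n$. We also improve the lower bound for two-colored tournaments from $\Omega(2^k)$ to $\Omega(2^{5k/4})$. We do not obtain a new bound on $R(k)$ itself.

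\section{Introduction and Basic Definitions}

In a \emph{tournament}, every two distinct vertices $u$ and $v$ are joined by exactly one of the edges $u\to v$ and $v\to u$. A set of vertices is \emph{transitive} if it can be listed so that all of its edges point forward. Subsets of transitive sets are transitive. We call a transitive set of size $k$ a $\TT_k$.

Let $P$ be the vertex set of a tournament and let $S\subseteq P$ be nonempty. The \emph{common outneighborhood} $N^+(S)$ consists of the vertices of $P\setminus S$ that receive an edge from every vertex of $S$. The \emph{common inneighborhood} $N^-(S)$ is defined by reversing the edges. If $S$ is transitive and $X$ is a transitive subset of $N^+(S)$ or of $N^-(S)$, then $S\cup X$ is transitive. We measure the two neighborhoods together by
\[
a(S)=\frac{|N^+(S)|+|N^-(S)|}{2|P|}.
\]
Note that $a(S)\le 1/2$, and that $a(J)\ge a(S)$ for every nonempty $J\subseteq S$.

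Let $\G$ be a family of sets. A set \emph{avoids} $\G$ if it contains no member of $\G$. The family $\G$ \emph{covers} a family $\HH$ if no member of $\HH$ avoids $\G$.

A random tournament on the vertex set $\{1,2,\dots\}$ is \emph{exchangeable} if its distribution is unchanged by every permutation of finitely many vertices. For example, one can give the vertices independent, identically distributed labels, and then orient each pair independently with a probability that depends on its two labels.

Logarithms are in base $2$, except for $\ln$.

\section{Background}

The directed Ramsey number $R(k)$ is the least $n$ for which every $n$-vertex tournament contains $\TT_k$. The following bounds are known:
\begin{itemize}
\item $R(k+1)\le 2R(k)$, by passing to the larger neighborhood of a vertex \cite{Stearns}.
\item $R(k)\ge 2^{(k-1)/2}$, by orienting the edges at random \cite{ErdosMoser}. The local lemma improves this to $R(k)\ge(1-o(1))2^{(k+1)/2}$ \cite{Nagy}.
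\item $34\le R(7)\le 47$, as shown by Neiman, Mackey and Heule \cite{NMH}. Hence $R(k)\le 47\cdot 2^{k-7}$ for $k\ge7$.
\end{itemize}
The main open question is where between $\sqrt2$ and $2$ the growth rate lies. One obstacle is that an upper bound applies in particular to a random tournament. There the greedy procedure stops at about $\log n$ vertices, although transitive sets of about $2\log n$ vertices exist. An exponential improvement must produce sets that the greedy procedure misses.

In this paper we obtain such an improvement for almost all subtournaments of any sufficiently large tournament. Let $R^*(k)$ be the least $n$ such that, in every tournament with at least $\max(n,2^{k+4})$ vertices, at least half of the $n$-vertex subtournaments contain $\TT_k$. Clearly $R^*(k)\le R(k)$, and we know of no earlier bound that is exponentially better than this.

\begin{theorem}\label{main}
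Let $k$ be sufficiently large, let $T$ be a tournament on $N\ge 2^{k+4}$ vertices, and let $k^{14}(3/2)^k\le n\le N$. Then all but at most a $2^{-k}$ fraction of the $n$-vertex subtournaments of $T$ contain $\TT_k$. Moreover,
\[
2^{k/2-1}<R^*(k)\le\lceil k^{14}(3/2)^k\rceil .
\]
\end{theorem}

So for $R^*(k)$ the growth rate lies between $1.414$ and $1.5$. Taking $k=\lfloor\log N\rfloor-4$, we see that almost every set of $\lceil N^{0.585}\rceil$ vertices of an $N$-vertex tournament contains a transitive set of size at least $\log N-5$. Up to an additive constant, this is the size that Stearns's argument finds in the whole tournament.

\begin{corollary}\label{exch}
In any exchangeable random tournament, with probability $1-o(1)$, the first $n$ vertices contain a transitive set of size at least
\[
\log_{3/2}n-O(\log\log n)=(1.7095\ldots-o(1))\log n .
\]
The error terms do not depend on the distribution.
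\end{corollary}

The uniformity matters. The recent lower bounds of Ma, Shen and Xie \cite{MSX} and of Brada\v{c} \cite{Bradac} for graph Ramsey numbers come from sampling the vertices of a large geometric or algebraic host, chosen according to $k$. Theorem~\ref{main} shows that a typical sample of $1.51^k$ vertices contains $\TT_k$, however cleverly a large host tournament is chosen.

Two earlier results are close to ours. Coregliano and Razborov \cite{CR} proved that random tournaments asymptotically minimize the density of $\TT_k$. This makes the \emph{expected} number of copies in an exchangeable sample large once the sample has more than about $2^{k/2}$ vertices, but the expectation could be carried by rare samples. Dole\v{z}al, Hladk\'y and M\'ath\'e \cite{DHM} studied the analogous problem for cliques in samples from a graphon that stays fixed as $n$ grows.

With more colors, sampling can do exponentially better than uniformly random choices. Let $R_q(k)$ be the least $n$ such that every $n$-vertex tournament with $q$-colored edges has a monochromatic $\TT_k$. The best lower bound we know of is of order $2^{qk/2}$, from lexicographic products of random tournaments. In Section~\ref{colors} we adapt Brada\v{c}'s construction to improve it.

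\begin{theorem}\label{multi}
For all $q,k\ge2$ we have $R_q(k)>2^{(3q-1)k/4-6q}$.
\end{theorem}

\subsection{Covers and Thresholds}

We use two published results. The first is the Kahn--Kalai conjecture, proved by Park and Pham, in the following form.

\begin{lemma}[Park and Pham \cite{PP}]\label{pp}
There is an absolute constant $L$ with the following property. Let $\HH$ be a nonempty family of $k$-subsets of a finite set, where $k\ge2$, and let $0<Lp\log k\le1$. Suppose that every family $\G$ covering $\HH$ satisfies $\sum_{S\in\G}p^{|S|}>1/2$. If each element is kept independently with probability $Lp\log k$, then the kept set contains a member of $\HH$ with probability at least $1/2$.
\end{lemma}

The second is the integrality gap for weighted set cover, combined with linear programming duality.

\begin{lemma}[Chv\'atal \cite{Chvatal}]\label{lp}
Let $\HH$ be a nonempty finite family of nonempty finite sets. Give a price $c(J)>0$ to each nonempty set $J$ that lies in a member of $\HH$. Suppose that every cover of $\HH$ by such sets has total price more than $t$. Then there are numbers $y_S\ge0$, for $S\in\HH$, such that
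\[
\sum_{S\in\HH}y_S\ge\frac{t}{1+\ln|\HH|}
\qquad\text{and}\qquad
\sum_{S\in\HH,\ S\supseteq J}y_S\le c(J)\ \text{ for each such } J .
\]
\end{lemma}

Lemma~\ref{pp} gets us around the obstacle described above. We never have to locate a $\TT_k$ in the sample. We only have to find, in the host, a $\TT_k$ that avoids a given cheap family, and the host is large enough for a greedy search.

\section{Finding a Transitive Set That Avoids a Cheap Family}

\subsection{Overview}

Throughout this section $k$ is sufficiently large, and we put
\[
\eps=k^{-2},\qquad K=k^8 .
\]
For a weight $w>0$, the \emph{cost} of a family $\G$ is
\[
\Phi_w(\G)=\sum_{S\in\G}|S|!\,w^{|S|}.
\]
A \emph{position} $(P,\G,w)$ consists of the vertex set $P$ of a tournament with $|P|\le2^{k+4}$, a family $\G$ of nonempty subsets of $P$, and a weight $w>0$. Its \emph{value} is
\[
V(P,\G,w)=\frac{w|P|}{K+\Phi_w(\G)} .
\]
We compare the weight and the value with the thresholds
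\[
w_m=\frac{k^{11}}{8}\Bigl(\frac34\Bigr)^m,\qquad
V_0=k^3,\qquad V_m=\frac32\bigl(1+2^{-m-2}+5\eps\bigr)V_{m-1}.
\]
Since $\exp(1/4+5/k)<3/2$, for $0\le m\le k$ we have
\begin{equation}\label{Vm}
k^3(3/2)^m\le V_m\le\tfrac32k^3(3/2)^m .
\end{equation}

\begin{proposition}\label{key}
Let $0\le m\le k$, and let $(P,\G,w)$ be a position with $w\le w_m$ and value at least $V_m$. Then $P$ contains a $\TT_m$ that avoids $\G$.
\end{proposition}

The proof is by induction on $m$. For $m=0$ we take the empty set, so assume $m\ge1$. We will make one of two moves:
\begin{itemize}
\item Choose one vertex, pass to one of its two neighborhoods, and multiply $w$ by $4/3$. On average this multiplies $w|P|$ by about $2/3$. It does not raise the expected cost of a member $S$ that misses the chosen vertex, unless $a(S)>(3/4)^{|S|}$.
\item If the members with $a(S)>(3/4)^{|S|}$ are too plentiful to be covered cheaply, choose a whole block of $b$ vertices inside one of them. The block has a common neighborhood of size at least $(2/3)^b|P|$, and we pass to it.
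\end{itemize}
Either way, the value drops by a factor of about $2/3$ per chosen vertex. Tracking the cost of a forbidden family is in the spirit of Erd\H{o}s and Selfridge \cite{ES}. The alternative between a cheap cover and a well-spread random member is the duality used by Frankston, Kahn, Narayanan and Park \cite{FKNP}.

\begin{example}
Take a tournament on many vertices and replace every vertex by a class of the same size, with edges between classes as in the original tournament. Let $\G$ consist of the transitive triples that lie inside a class. Each such triple has $a(S)$ close to $1/2$, so the first move multiplies its expected cost by about $(4/3)^3/2>1$. On the other hand, two vertices of one class avoid $\G$ and have a common neighborhood of size nearly $|P|/2$ or more. The second move therefore gains two vertices for a single halving.
\end{example}

\subsection{Limiting the Family}

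We first simplify the position in three steps. None of them raises the weight or lowers the value, and a $\TT_m$ that works for the new position also works for the old one.

First, discard the members of $\G$ that are not transitive or have more than $m$ vertices, since no $\TT_m$ contains them. Then discard every member that properly contains another member.

Second, whenever $\{v\}\in\G$, delete $v$ from $P$ and $\{v\}$ from $\G$. No other member contains $v$. The numerator and the denominator of the value both drop by $w$. The value is at least $1$, so it does not decrease.

Third, suppose that the cost $\Phi$ now exceeds $K$. Replace $w$ by $sw$, where $s=\sqrt{K/\Phi}<1$. Every member has at least two vertices, so the new cost is at most $s^2\Phi=K$. The new value is at least
\[
\frac{sw|P|}{2K}=\frac{w|P|}{2\sqrt{K\Phi}}\ge\frac{w|P|}{K+\Phi}.
\]

We may therefore assume that $\G$ is an antichain of transitive sets with sizes between $2$ and $m$, and that $\Phi:=\Phi_w(\G)\le K$. Write $M=|P|$, and let $V$ be the value of the position. From $V\ge V_m$, \eqref{Vm} and $w\le w_m$ we get
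\begin{equation}\label{size}
wM\ge k^{11}(3/2)^m\qquad\text{and}\qquad M\ge2^{m+3}.
\end{equation}

Call a member $S$ of $\G$ \emph{sticky} if $a(S)>(3/4)^{|S|}$, and let $\HH$ be the family of sticky members. Since $a(S)\le1/2<(3/4)^2$, sticky sets have at least three vertices. Put $w'=4w/3$, and give each nonempty $J\subseteq P$ the price
\[
c(J)=|J|!\,(w')^{|J|}\,a(J).
\]
If $S\in\G$ is not sticky, then $c(S)\le|S|!\,w^{|S|}$.

There are two cases. Either $\HH$ has a cover of total price at most $\eps K$ by nonempty subsets of sticky sets, or it does not. The first case includes $\HH=\emptyset$.

\subsection{Adding One Vertex}

Suppose that $\C$ is such a cover, and let $\G^*=(\G\setminus\HH)\cup\C$. Every set that avoids $\G^*$ avoids $\G$, and
\begin{equation}\label{price}
\sum_{J\in\G^*}c(J)\le\Phi+\eps K .
\end{equation}
We also need a crude bound on the cost of $\G^*$ at the larger weight. For $S\in\G\setminus\HH$ we have $|S|!\,(w')^{|S|}\le(4/3)^m|S|!\,w^{|S|}$. Each $J\in\C$ lies in a sticky set, so $a(J)>(3/4)^m$, and hence $|J|!\,(w')^{|J|}\le(4/3)^mc(J)$. Summing gives
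\begin{equation}\label{crude}
\Phi_{w'}(\G^*)\le(4/3)^m(\Phi+\eps K)\le2K(4/3)^m .
\end{equation}

Choose a vertex $v\in P$ and a sign $\sigma\in\{+,-\}$ uniformly and independently. Let
\[
P'=N^\sigma(\{v\}),\qquad
\G'=\bigl\{J\setminus\{v\}:J\in\G^*,\ J\setminus\{v\}\subseteq P'\bigr\}.
\]
The family $\G'$ might contain the empty set, whose cost is $1$. If $X\subseteq P'$ is transitive and avoids $\G'$, then $X\cup\{v\}$ is transitive and avoids $\G$.

We now bound the expected cost of $\G'$ at weight $w'$. A set $J\in\G^*$ lies in $P'$ with probability exactly $a(J)$. By \eqref{price}, the sets that do not contain $v$ contribute at most $\Phi+\eps K$ in expectation. By \eqref{size} and \eqref{crude}, the sets that do contain $v$ contribute at most
\[
\sum_{J\in\G^*}\frac{|J|}{M}\,(|J|-1)!\,(w')^{|J|-1}
=\frac{\Phi_{w'}(\G^*)}{w'M}\le 2k^{-3}.
\]
The empty set can arise only in this second way, so $\Pr(\emptyset\in\G')\le2k^{-3}$. We also obtain
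\begin{equation}\label{den}
\E\bigl[K+\Phi_{w'}(\G')\bigr]\le(1+2\eps)(K+\Phi).
\end{equation}

Let $Z=w'|P'|$ if $\emptyset\notin\G'$, and let $Z=0$ otherwise. Since $\E|P'|=(M-1)/2$, \eqref{size} gives
\begin{equation}\label{num}
\E Z\ge w'\,\frac{M-1}{2}-2k^{-3}w'M\ge\frac23\,wM\bigl(1-2^{-m-3}-\eps\bigr).
\end{equation}
For some outcome, $Z/(K+\Phi_{w'}(\G'))$ is at least the ratio of the two expectations. That ratio is positive, so for this outcome $\emptyset\notin\G'$ and $(P',\G',w')$ is a position. By \eqref{den} and \eqref{num}, its value is at least
\[
\frac23\cdot\frac{1-2^{-m-3}-\eps}{1+2\eps}\,V_m\ \ge\ V_{m-1}.
\]
Here we used $(1+2\eta+5\eps)(1-\eta-\eps)\ge1+2\eps$ with $\eta=2^{-m-3}\le1/16$. Also $w'\le w_{m-1}$. By induction, $P'$ contains a $\TT_{m-1}$ that avoids $\G'$, and adding $v$ finishes this case.

\subsection{Adding a Block}

Now suppose that every cover of $\HH$ by nonempty subsets of sticky sets has price more than $\eps K=k^6$. Then $\HH$ is nonempty, so $m\ge3$, and $M\ge64$ by \eqref{size}. We have $|\HH|\le M^k\le2^{k(k+4)}$, so $1+\ln|\HH|\le k^2$. Lemma~\ref{lp} gives numbers $y_S$ whose sum $Y$ is at least $k^4$. Choose a sticky set $S$ with probability $y_S/Y$. For every nonempty $J\subseteq P$,
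\begin{equation}\label{spread}
\Pr(J\subseteq S)\le c(J)/Y .
\end{equation}

Write $j=|S|$. We choose a proper subset $B$ of $S$, of size $b$, as follows:
\begin{itemize}
\item If $j\ge4$, let $B$ be a uniformly random subset of $S$ of size $b=\lceil3j/4\rceil\le j-1$.
\item If $j=3$, let $B$ be a pair in $S$ for which $a(B)$ is largest, so that $b=2$.
\end{itemize}
The block $B$ is transitive. It avoids $\G$, because it is a proper subset of a member of the antichain $\G$.

\paragraph{The block has a large neighborhood.}
We claim that $a(B)\ge(2/3)^b$. For $j\ge4$, the inequality $(3/4)^4>(2/3)^3$ gives
\[
a(B)\ge a(S)>(3/4)^j\ge(2/3)^{3j/4}\ge(2/3)^b .
\]
For $j=3$, write $d(J)=|N^+(J)|+|N^-(J)|=2Ma(J)$, and add up $d(J)$ over the three pairs $J\subseteq S$. A vertex outside $S$ is counted three times if it lies in $N^+(S)\cup N^-(S)$, and exactly once otherwise. The first and last vertices of the transitive triple $S$ are counted once each. Since $d(S)>27M/32$, the total is
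\[
3d(S)+\bigl(M-3-d(S)\bigr)+2=2d(S)+M-1>\frac{43}{16}M-1\ge\frac83M ,
\]
where the last step holds because $M\ge48$. So some pair has $d(J)\ge8M/9$, which says that $a(B)\ge4/9$. This proves the claim.

Let $P'$ be the larger of $N^+(B)$ and $N^-(B)$. Then $|P'|\ge(2/3)^bM$. Put
\[
\G'=\{F\setminus B:F\in\G,\ F\setminus B\subseteq P'\}.
\]
This family does not contain the empty set, since $B$ avoids $\G$. If $X\subseteq P'$ is transitive and avoids $\G'$, then $X\cup B$ is transitive and avoids $\G$.

\paragraph{The block adds little cost.}
Fix a nonempty set $J$ of size $i$, and condition on a choice of $S$ that contains $J$. If $j\ge4$, then $J\subseteq B$ with probability at most
\[
(b/j)^i\le(3/4)^i(1+1/j)^i\le e\,(3/4)^i .
\]
The bound $e(3/4)^i$ also holds when $j=3$: it exceeds $1$ for $i\le2$, and the probability is $0$ for $i=3$. Combining this with \eqref{spread} and $a(J)\le1/2$, we get
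\[
\Pr(J\subseteq B)\le e\Bigl(\frac34\Bigr)^i\frac{c(J)}{Y}\le\frac{2\,i!\,w^i}{Y}.
\]
The members of $\G$ that are disjoint from $B$ contribute at most $\Phi$ to $\Phi_w(\G')$. For the other members $F$, we sum over the possible intersections $J=F\cap B$. Their expected contribution is at most
\[
\sum_{F\in\G}\ \sum_{i=1}^{|F|-1}\binom{|F|}{i}\frac{2\,i!\,w^i}{Y}\,(|F|-i)!\,w^{|F|-i}
\le\frac{2k}{Y}\,\Phi\le\eps\Phi .
\]

So some choice of $B$ has $\Phi_w(\G')\le(1+\eps)\Phi$. For this choice, the position $(P',\G',w)$ has value at least
\[
\frac{(2/3)^b}{1+\eps}\,V_m\ge V_{m-b}.
\]
We have $2\le b<m$ and $w\le w_m\le w_{m-b}$. By induction, $P'$ contains a $\TT_{m-b}$ that avoids $\G'$. Adding $B$ completes the proof of Proposition~\ref{key}. \qed

\section{Improved Bounds on $R^*(k)$}

We now prove Theorem~\ref{main} and Corollary~\ref{exch}.

\subsection{Lower Bound: $R^*(k)>2^{k/2-1}$}

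This is the argument of Erd\H{o}s and Moser. Let $n\le2^{k/2-1}$, and orient the pairs of a set of $2^{k+4}$ vertices uniformly at random. A given set of $n$ vertices contains $\TT_k$ with probability at most $n^k2^{-k(k-1)/2}\le2^{-k/2}$. By averaging, there is a tournament in which at most a $2^{-k/2}$ fraction of the $n$-vertex subtournaments contain $\TT_k$.

\subsection{Upper Bound: $R^*(k)\le\lceil k^{14}(3/2)^k\rceil$}

A larger random set contains a smaller one, so we may take $n=\lceil k^{14}(3/2)^k\rceil$. This is less than $2^{k+4}$ for large $k$. A uniformly random $n$-set can be chosen inside a uniformly random set of $2^{k+4}$ vertices, so we may also take $N=2^{k+4}$.

\subsubsection{No cheap cover}
Let $P$ be the vertex set of $T$, and let $\HH$ now denote the family of all $\TT_k$'s in $T$. It is nonempty, since $N\ge R(k)$. Put $w=w_k$ and $p=kw$, so that $pN=2k^{12}(3/2)^k$.

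Suppose that $\G$ covers $\HH$ and $\sum_{S\in\G}p^{|S|}\le1/2$. Then $\emptyset\notin\G$, and we may discard the members with more than $k$ vertices. Each remaining member has $|S|!\,w^{|S|}\le p^{|S|}$, so $\Phi_w(\G)\le1/2$. By \eqref{Vm},
\[
V(P,\G,w)\ge\frac{2k^{11}(3/2)^k}{k^8+1/2}\ge V_k .
\]
Proposition~\ref{key} now gives a $\TT_k$ that avoids $\G$, a contradiction.

\subsubsection{From covers to samples}
For large $k$ we have $Lp\log k\le1$. By Lemma~\ref{pp}, keeping each vertex independently with probability $Lp\log k$ produces a set that contains $\TT_k$ with probability at least $1/2$. Let $U$ be the union of $k+1$ independent such sets. Then $U$ is $\TT_k$-free with probability at most $2^{-k-1}$. For large $k$,
\[
\E|U|\le2L(k+1)k^{12}(\log k)(3/2)^k\le n/2,
\]
so $\Pr(|U|\le n)\ge1/2$.

Let $f(s)$ be the fraction of $s$-vertex subtournaments of $T$ that are $\TT_k$-free. The function $f$ is nonincreasing, and $U$ is uniformly distributed once its size is fixed. Therefore
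\[
2^{-k-1}\ge\sum_{s\le n}\Pr(|U|=s)f(s)\ge f(n)/2 .
\]
Thus $f(n)\le2^{-k}$, which proves Theorem~\ref{main}. \qed

\subsection{Exchangeable Tournaments}

Given $n$, let $k$ be the largest integer with $k^{14}(3/2)^k\le n$. Then $k=\log_{3/2}n-O(\log\log n)$. Put $N=\max(n,2^{k+4})$. By exchangeability, the first $n$ vertices contain $\TT_k$ with the same probability as a uniformly random $n$-subset of the first $N$ vertices. Theorem~\ref{main} applies to every possible tournament on those $N$ vertices, so this probability is at least $1-2^{-k}$. This proves Corollary~\ref{exch}. \qed

\section{Tournaments with Two or More Colors}\label{colors}

We finish with the proof of Theorem~\ref{multi}. The rank argument is Brada\v{c}'s \cite{Bradac}. The plan of combining algebraic colors with a random one goes back to Conlon and Ferber \cite{CF} and Wigderson \cite{Wigderson}. What changes here is that we may choose the orientation, so an algebraic color has two chances to claim each pair.

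Let $d=k-1$ and $n=\lfloor2^{(3q-1)k/4-6q}\rfloor$. For each of $n$ vertices $v$ and each $i\in\{1,\dots,q-1\}$, independently choose a uniformly random pair $(x^i_v,y^i_v)\in\mathbb F_2^d\times\mathbb F_2^d$ with $\langle x^i_v,y^i_v\rangle=1$. Treat each pair of vertices $\{u,v\}$ as follows:
\begin{itemize}
\item Suppose that $\langle x^i_u,y^i_v\rangle=0$ or $\langle x^i_v,y^i_u\rangle=0$ for some $i$. Use the least such $i$ as the color, and choose an orientation $s\to t$ of the pair with $\langle x^i_s,y^i_t\rangle=0$.
\item Otherwise, use color $q$ and orient the pair uniformly at random.
\end{itemize}

A $\TT_k$ of color $i<q$, listed in order, would make the matrix $(\langle x^i_u,y^i_v\rangle)$ triangular with ones on the diagonal. Its rank would be $k>d$, which is impossible.

For color $q$, fix $k$ vertices and an index $i$, which we drop from the notation. All $k^2$ inner products $\langle x_u,y_v\rangle$ must equal $1$. In that case, the differences of the $x_u$ span a subspace $A$, and every $y_v$ lies in $A^\perp$. There are at most $4\cdot2^{t(d-t)}\le4\cdot2^{d^2/4}$ subspaces of each dimension $t$. Given $A$, there are at most $2^{d+tk}$ choices for the $x_u$ and $2^{(d-t)k}$ choices for the $y_v$. Each vertex has at least $2^{2d-2}$ possible pairs, so this event has probability at most
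\[
4k\cdot2^{d^2/4+d+dk-(2d-2)k}\le2^{-3k^2/4+6k}.
\]
The events for different $i$ are independent. Hence the expected number of $\TT_k$'s of color $q$ is at most
\[
n^k\,2^{(q-1)(-3k^2/4+6k)}\,2^{-k(k-1)/2}<1 .
\]
Some outcome therefore has no monochromatic $\TT_k$. \qed

\section{Future Work}

The first question is whether $R^*(k)=(\sqrt2+o(1))^k$. Our argument loses because a block must omit a vertex of its sticky set. This loss is proportionally largest for small sets, and triples are the tightest case. Theorem~\ref{multi} is a reason for caution, since with two colors the uniformly random construction is not the best exchangeable one.

The second question is whether $R(k)\le(2-\delta)^k$ for some $\delta>0$. It would be enough to prove a version of Theorem~\ref{main} in which, with probability greater than $1/2$, a $\TT_k$ survives every deletion of one percent of the sample. To see this, take a $\TT_k$-free tournament on at least $100n$ vertices, and replace its vertices by large classes of equal size. A random $n$-set has at most $n/200$ pairs inside classes in expectation. So with probability at least $1/2$, deleting at most $n/100$ of its vertices leaves a copy of a subtournament of the original. Our proof does not tolerate such deletions, because blocks made of near-twins are exactly what they can destroy.

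\end{document}
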